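\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\def\NN{{\mathbb N}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\FF{{\mathbb F}}
\let\epsilon\varepsilon

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Definition}[Theorem]{Definition}

\begin{document}

\title{Erratic birational behavior in every wildly ramified extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Along a valuation, a generically finite separable map of surfaces in characteristic $p$ has stable forms with two exponents $a$ and $d$ whose product is constant. Cutkosky constructed Artin-Schreier extensions in which these exponents switch in any prescribed way and the distance is any prescribed number. We show that arbitrary switching occurs in every degree and inside every given extension. If $\ell p^n$, with $p\nmid\ell$, is the local degree of one valuation, then every sequence of pairs $(\ell p^t,p^{n-t})$ which is compatible with having defect occurs along a valuation of defect $p^n$. For every $p$-group we determine the ramification which can be prescribed together with an arbitrary switching. We also find the exact restriction which appears when source and target are required to be blown up in step.
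\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$, and consider a generically finite separable morphism of surfaces over $k$, with function fields $K\subset L$. To see how far it can be simplified by blowing up, one fixes a valuation $\omega$ of $L$, with restriction $\nu$ to $K$, and follows the local rings $R\rightarrow S$ at the centers of $\nu$ and $\omega$. In characteristic zero the map becomes monomial \cite{C0}. In characteristic $p$ this remains true if the defect $\delta(\omega/\nu)$ is trivial \cite[Theorem 7.35]{CP}.

Defect only occurs when $\omega$ is nondiscrete of rational rank 1. For these valuations Cutkosky and Piltant \cite[Section 7]{CP} obtain the stable forms
\begin{equation}\label{form}
u=\gamma x^a,\qquad v=x^b(\tau y^d+x\Omega).
\end{equation}
Here $u,v$ and $x,y$ are regular parameters in $R$ and $S$, $\gamma$ and $\tau$ are units, $\Omega\in S$ and $a,d>0$. Write the local degree $e(\omega/\nu)\delta(\omega/\nu)$ as $\ell p^n$ with $p\nmid \ell$. Far enough along the valuation,
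\begin{equation}\label{type}
a=\ell p^t,\qquad d=p^{n-t}
\end{equation}
for some $0\le t\le n$. We call $t$ the type of the form.

In \cite[Remark 7.34]{CP} it is asked whether the type is eventually constant, and \cite{C1} shows that it need not be. The closest earlier result to ours is a theorem of Cutkosky \cite[Theorem 5.4]{C2}, which concerns the case $\ell=n=1$. (His types 1 and 2 are our types 0 and 1.) Given $\alpha\ge0$ and a sequence $\Phi$ of types which is not eventually 1, he constructs an Artin-Schreier extension and a valuation with defect whose distance is $-\alpha$ and whose type after $i$ standard sequences of quadratic transforms is $\Phi(i)$. In degree $p^2$, towers with $a=d=p$ at every stage are constructed in \cite[Theorem 7.38]{CP} and in \cite{C3}.

We remove the restrictions on the extension. It is given in advance, its degree is arbitrary, and it need not be Galois. Our main result, Theorem \ref{main}, is the following.

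\smallskip
{\it If $\ell p^n$, with $n\ge1$, is the local degree of some valuation of $L$, then every function $\Phi:\NN\rightarrow\{0,\ldots,n\}$ which is not eventually equal to $n$ is the switching function of a valuation of $L$ with $e=\ell$ and $\delta=p^n$.}
\smallskip

The switching function (Definition \ref{switch}) records the types of all stable forms along the valuation, and not only those of a subsequence. Both hypotheses of the theorem are necessary.

In Section \ref{SecGal} we prescribe the ramification as well. Theorem \ref{ram} determines, for every $p$-group, the systems of ramification numbers which are compatible with all switching functions. They are the lower ramification numbers of local fields, rescaled by a rational factor and decreased by a positive real constant. In particular, a Galois tower of $n$ defect Artin-Schreier extensions can have distances $-\alpha_1,\ldots,-\alpha_n$ together with each switching function if and only if all $\alpha_l-p\alpha_{l+1}$ are rational (Corollary \ref{dist}). The case $n=1$ is Cutkosky's theorem. For an individual switching function further ramification numbers may be possible; we exclude this only in the cases listed in Theorem \ref{ram}.

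In Cutkosky's examples one standard sequence above $S$ corresponds to one standard sequence above $R$. In ours it corresponds to two when $0<t<n$. This is unavoidable in general. By Theorem \ref{rigid}, the two sides can be kept in step exactly when $\min\{\Phi(i),n-\Phi(i)\}$ is nondecreasing, a condition which is empty for $n=1$. We deduce that strong local monomialization fails along some valuation of every extension which has a local degree divisible by $p^2$ (Corollary \ref{strong}).

The blowups which we use from types $0$ and $n$ are modeled on \cite[Theorems 4.1 and 4.3]{C2}. The idea of reaching a given distance by successive choices of slopes comes from the proof of \cite[Theorem 5.4]{C2}. The main new step is the passage out of an intermediate type, in Section \ref{SecCalc}. It uses coordinates built from a factorization of $Z^{p^n}-Z$ into additive polynomials.

\section{Preliminaries}

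\subsection{Some notation}
Throughout, $K\rightarrow L$ is a finite separable extension of two dimensional algebraic function fields over $k$. We fix $n\ge1$ and $\ell\ge1$ with $p\nmid\ell$, and put $N=p^n$. All valuations are trivial on $k$, have residue field $k$ and take their values in $\QQ$.

The local degree of a valuation $\omega$ of $L$ is $e(\omega/\nu)\delta(\omega/\nu)$, where $e(\omega/\nu)=[\omega L:\nu K]$. If $D$ is the decomposition group of an extension of $\omega$ to the Galois closure $\tilde L$ of $L/K$, then the local degree is $[D:D\cap{\rm Gal}(\tilde L/L)]$. Discrete valuations have $\delta=1$.

\subsection{Ramification and distance}
Suppose that $L/K$ is Galois with group $G$ and that $\delta(\omega/\nu)=|G|$. The ramification function of $\omega$ is
$$
j_\omega(\sigma)=\inf\{\omega(\sigma f-f)\mid f\in\mathcal O_\omega\}\in\RR_{\ge0},\qquad 1\ne\sigma\in G.
$$
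If $|G|=p$ and $\Theta$ is an Artin-Schreier generator, the distance is ${\rm dist}(\omega/\nu)=\sup\{\omega(\Theta-c)\mid c\in K\}$. The defect is independent, in the sense of \cite{Ku}, exactly when the distance is zero. By a theorem of Kuhlmann and Piltant, proven in the appendix of \cite{C2},
\begin{equation}\label{KP}
-{\rm dist}(\omega/\nu)=j_\omega(\sigma)\quad\mbox{for }\sigma\ne1.
\end{equation}

\section{Transforms of two dimensional regular local rings}

Our rings are two dimensional regular algebraic local rings, each with a first regular parameter which is fixed up to a unit. A transform is the result of finitely many quadratic transforms. A regular local ring which birationally dominates one of our rings, and has dimension two, is a transform of it \cite[Theorem 3]{Ab}. If $S$ has first parameter $x$, a transform $S'$ is free if $\sqrt{xS'}$ is prime. A generator of this prime is then the first parameter of $S'$.

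Let $x,y$ be regular parameters in $S$, and let $m,q$ be coprime positive integers. Choose $m',q'\in\NN$ with $mq'-qm'=1$. The {\it monomial transform} of slope $s=q/m$ with respect to $x,y$ is $S_1=S[x_1,y_1]_{(x_1,y_1)}$, where
\begin{equation}\label{mon}
x=x_1^mw^{m'},\qquad y=x_1^qw^{q'},\qquad w=1+y_1=y^m/x^q.
\end{equation}
It is free. The free transforms $S'$ with $S\subset S'\subsetneq S_1$ are those with parameters $x,y/x^l$, for the integers $0\le l<s$. When $S_1$ is understood, $O(c)$ denotes an element of $S_1$ whose $x_1$-adic order is at least $cm$. Thus $x=O(1)$ and $y=O(s)$.

The extension $S\rightarrow S_1$ is a {\it standard sequence} if $m>1$. We recall the following from \cite[Sections 3 and 5]{C2}. A nondiscrete valuation $\omega$ dominating $S=S_0$ determines an infinite chain $S_0\rightarrow S_1\rightarrow\cdots$ of standard sequences, and every such chain arises in this way. The union of the $S_i$ is $\mathcal O_\omega$. Each nonzero element of $L$ is a unit times an integer power of $x_i$ in $S_i$ for $i\gg0$, so that $\omega L=\bigcup\ZZ\omega(x_i)$.

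Let $R$ and $S$ be rings of $K$ and $L$ such that $S$ dominates $R$. We call $R\rightarrow S$ a {\it form} if (\ref{form}) holds and the Jacobian ideal $J(S/R)$ is generated by a power of $x$. By the chain rule, the condition on the Jacobian is inherited by $R'\rightarrow S'$ whenever $R'$ and $S'$ are free transforms of $R$ and $S$, so we will not check it for such maps. A form has type $t$ if (\ref{type}) holds. If $b=0$ then $S$ is faithfully flat over $R$, and so $S\cap K=R$. For a nondiscrete valuation $\omega$, every form dominated by $\omega$, with $R$ far enough along $\nu$, satisfies
\begin{equation}\label{stable}
ad=e(\omega/\nu)\delta(\omega/\nu).
\end{equation}
See \cite[Section 7.9]{CP} or \cite[Proposition 3.6]{C2}.

If $R\rightarrow S$ is a form, the transforms of $R$ which are dominated by $S$ are those with parameters $u,v/u^l$ for $0\le l\le b/a$, because $m_RS$ is not principal when $b<a$. They all give forms with the same $a$ and $d$. Once an initial form is fixed, we may therefore speak of the type of a free transform of $S$.

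\begin{Definition}\label{switch}
A nondiscrete valuation $\omega$ has switching function $\Phi:\NN\rightarrow\{0,\ldots,n\}$ if it dominates a diagram
\begin{equation}\label{ladder}
\begin{array}{ccccccc}
S_0&\rightarrow&S_1&\rightarrow&S_2&\rightarrow&\cdots\\
\uparrow&&\uparrow&&\uparrow\\
R_0&\rightarrow&R_1&\rightarrow&R_2&\rightarrow&\cdots
\end{array}
\end{equation}
such that the following hold for all $i$.
\begin{enumerate}
\item[1)] $S_i\rightarrow S_{i+1}$ is a standard sequence, and $R_{i+1}$ is a free transform of $R_i$.
\item[2)] $R_i\rightarrow S_i$ is a form of type $\Phi(i)$ with $b=0$.
\item[3)] Every free transform $S'$ with $S_i\subset S'\subsetneq S_{i+1}$ has type $\Phi(i)$.
\end{enumerate}
\end{Definition}

\begin{Definition}
Let $H$ be a positive integer. A form of type $t$ has precision $H$ if the parameters can be chosen so that
$$
u=\gamma x^a,\qquad v\equiv\tau y^d\pmod{x^H},
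$$
where $\gamma,\tau$ are units, and where $\gamma=1+y$ and $\tau=1$ if $0<t<n$.
\end{Definition}

\begin{Lemma}\label{monlem}
Let $S_1$ be the transform (\ref{mon}). Suppose that $S_1$ dominates a ring $R$ of $K$ with regular parameters
$$
u=c_1x^{a_0}(1+O(\epsilon)),\qquad v=c_2x^{b_0}y^{d_0}(1+O(\epsilon)),
$$
where $c_1,c_2\in k^\times$, $a_0,d_0>0$, $b_0\in\ZZ$ and $\epsilon>0$. Put
$$
a_1=\gcd(a_0m,b_0m+d_0q),\quad d_1=\frac{a_0d_0}{a_1},\quad \overline m=\frac{a_0m}{a_1},\quad\overline q=\frac{b_0m+d_0q}{a_1}.
$$
Then $S_1$ dominates the monomial transform $R_1$ of slope $\overline q/\overline m$ with respect to $u/c_1,v/c_2$, and for some $c\in\ZZ$,
\begin{equation}\label{new}
u_1=x_1^{a_1}w^c(1+O(\epsilon)),\qquad 1+v_1=w^{d_1}(1+O(\epsilon)).
\end{equation}
If $a_1=\ell p^{t'}$ and $d_1=p^{n-t'}$, then $v_1=y_1^{d_1}+O(\epsilon)$, so $R_1\rightarrow S_1$ has type $t'$ and $b=0$. If also $p\nmid\gcd(a_0,d_0)$, it has precision $\lceil\epsilon m\rceil$.
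\end{Lemma}

\begin{proof}
The group of Laurent monomials in $x,y$ has the basis $x_1,w$. The subgroup $\Lambda$ generated by $x^{a_0}$ and $x^{b_0}y^{d_0}$ has index $a_0d_0$. The unimodular substitution which defines $u_1$ and $1+v_1$ turns these two generators into $x_1^{a_1}w^c$ and $w^{d_1}$. This gives (\ref{new}), and shows that $S_1$ dominates $R_1$.

Only the last assertion remains, and only for $0<t'<n$. In this case $p$ divides $a_1$ and $d_1$. Since $\Lambda$ does not consist of $p$-th powers, $p\nmid c$. Hence $\hat y=u_1/x_1^{a_1}-1$ and $\hat v=(1+v_1)^c-1$ may replace $y_1$ and $v_1$ as parameters. They satisfy $u_1=x_1^{a_1}(1+\hat y)$ and $\hat v=\hat y^{d_1}+O(\epsilon)$.
\end{proof}

\section{Finding a first form in a given extension}

We find a first form along a suitable arc. Testing wild ramification on curves is a well known technique; see for instance \cite{Zh} and \cite{EKS}.

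\begin{Proposition}\label{arc}
The local degree of any valuation $\omega$ of $L$ is also the local degree of a discrete valuation of $L$.
\end{Proposition}

\begin{proof}
We may assume that $\omega$ is nondiscrete. Extend it to $\tilde L$, and let $D$ be its decomposition group over $K$. It suffices to find a discrete valuation of $\tilde L$ with decomposition group $D$.

Let $D_p$ be the ramification group, which is the normal Sylow $p$-subgroup of $D$. Let $K'\subset K''$ be the fixed fields of $D$ and $D_p$, and put $g=[K'':K']$. Since $\omega$ has rational rank 1, $K''=K'(\zeta)$, where $\zeta^g\in K'$ and $\omega(\zeta)$ has order $g$ modulo $\omega K'$. Let $\Theta^p-\Theta=f_i$, with $f_i\in K''$, be equations for the finitely many Galois extensions of $K''$ of degree $p$ in $\tilde L$. By the approximation theorem there is $\xi\in\tilde L$ with $\omega(\sigma\xi)>0$ for $\sigma\in D$, and $\omega(\sigma\xi)=0$ for the other $\sigma\in{\rm Gal}(\tilde L/K)$.

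Choose a ring $R$ of $K'$, with parameters $u,v$, far along $\omega$. We may assume that $\zeta^g$, and the nonzero coordinates of the $f_i$ in the basis $1,\zeta,\ldots,\zeta^{g-1}$, are units times powers of $u$. As $\omega$ is the only extension of $\omega|K'$ to $\tilde L$, we may also assume that all $\sigma\xi$ are integral over $R$. The exponent of $u$ in $\zeta^g$ is prime to $g$. So, after multiplying $u$ by a unit, there is $z\in K''$ with $z^g=u$. Then $R''=R[z]$ is a regular local ring of $K''$ with parameters $z,v$, and $f_i\in R''[1/z]$.

Change $f_i$ by an element $f^p-f$, with $f\in R''[1/z]$, so that its pole order $r_i$ along $z=0$ is minimal. We have $r_i>0$, since $\omega|K''$ does not split in $\tilde L$. Let $\varphi_i\in R''/(z)\subset k[[v]]$ be the residue of $z^{r_i}f_i$. If $p\mid r_i$, then by minimality $\varphi_i$ is not a $p$-th power in $R''/(z)$, and so $d\varphi_i/dv\ne0$.

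There is a unit $\theta\in k[[v]]$, transcendental over $k(v)$, such that none of the series
$$
\psi_i=\pi^{-r_i}\theta(\pi^g)^{-r_i}\varphi_i(\pi^g)\in k((\pi))
$$
is a $p$-th power. Indeed, this is no condition if $p\mid r_i$, and otherwise it excludes at most one class of $\theta$ modulo $p$-th powers. We can thus take $\theta=(1+cv)\theta_0$, with $\theta_0$ a transcendental unit and $c\in k$ general.

For $m\equiv1\pmod{pg}$, the substitution $v=\pi^g$, $z=\pi^m\theta(\pi^g)$ embeds $K''$ in $k((\pi))$, because these two series are algebraically independent. We have
$$
f_i\in\pi^{-(m-1)r_i}\left(\psi_i+\pi^{m-r_i}k[[\pi]]\right).
$$
So for $m\gg0$ the order of $df_i/d\pi$ is $-mr_i+C_i$, with $C_i$ independent of $m$. If $f_i=\Theta^p-\Theta$ with $\Theta\in k((\pi))$, then $df_i/d\pi=-d\Theta/d\pi$ has order at least $-mr_i/p-1$. Fix $m$ so large that this is impossible for every $i$.

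Let $\omega_1$ be an extension to $\tilde L$ of the $\pi$-adic valuation of $K''$. Its decomposition group over $K''$ lies in no maximal subgroup of $D_p$, so it is $D_p$. The field $K'$ maps into $k((\pi^g))$, and $z$ has order prime to $g$, so $\omega_1$ is totally ramified in $K''/K'$. Therefore $D$ fixes $\omega_1$. Finally, the integral closure of $R$ in $\tilde L$ is local, since $D$ fixes the center of $\omega$, and it is dominated by $\omega$ and by $\omega_1$. Hence $\omega_1(\sigma\xi)>0$ exactly when $\sigma\in D$, and no other $\sigma$ fixes $\omega_1$.
\end{proof}

The first assertion of the next lemma is a classical case of monomialization.

\begin{Lemma}\label{first}
Let $\omega$ be a discrete valuation of $L$ with local degree $\ell N$. Then $\omega$ dominates a form $R\rightarrow S$ with $u=\gamma x^{\ell N}$ and $v=y$, where $x$ is a uniformizer of $\omega$. If $L/K$ is Galois of degree $\ell N$, we may assume that $S$ is stable under the Galois group, and that $\sigma x/x-1$ is a unit of $S$ times a power of $x$ for all $\sigma\ne1$.
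\end{Lemma}

\begin{proof}
Let $u$ be a uniformizer of $\nu$. Choose a uniformizer $x$ of $\omega$ which generates $L/K$ and is a unit at the other extensions of $\nu$. Over the completion of $K$, the factor of its minimal polynomial $F$ which belongs to $\omega$ is Eisenstein. Thus
$$
F=Z^{\ell N}F_1+uF_2,\qquad F_1\in k[Z],\quad F_2\in\mathcal O_\nu[Z],
$$
where $F_1(0)$ and $F_2(0)$ are units. Let $R$ be a ring dominated by $\nu$ which contains $u$ and the coefficients of $F_2$. It has parameters $u,v$. In $S=R[x]_{(u,v,x)}$ we have $u=\gamma x^{\ell N}$ with $\gamma$ a unit. So $S$ is regular with parameters $x,v$, and $J(S/R)=(F'(x))$.

As $R$ runs through its transforms along $\nu$, the union of the rings $S$ is $\mathcal O_\nu[x]_{(u,x)}=\mathcal O_\omega$. So any given nonzero element of $L$ is eventually a unit times a power of $x$. We apply this to $F'(x)$ and to the $\sigma x/x-1$. In the Galois case $S=R[x]$ is the integral closure of $R$, and so is stable.
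\end{proof}

\section{Some calculations with forms of arbitrary type}\label{SecCalc}

Let $R\rightarrow S$ have type $t$ and precision $H$, and put $r=p^t$, $d=p^{n-t}$. We define a parameter $\overline y$ of $S$ and an open interval $\Sigma$ of slopes.

If $t=n$, let $\overline y=v$ and $\Sigma=(0,\infty)$. If $t=0$, let $\overline y=y$ and $\Sigma=(0,H/N)$.

If $0<t<n$, we suppose given a positive integer $\kappa$, prime to $p$, such that
$$
T:=\ell\kappa(N-1)<H.
$$
Let $V$ be a subgroup of $\FF_N$ of order $r$, and put $P(Z)=\prod_{c\in V}(Z-c)$ and $Q(Z)=\prod_{c\in P(\FF_N)}(Z-c)$. These are monic separable additive polynomials of degrees $r$ and $d$, and $Q(P(Z))=Z^N-Z$. Put $X=x^{-\ell\kappa}$ and $U=u^{-\kappa}=X^r(1+y)^{-\kappa}$, and define
\begin{equation}\label{coord}
\overline y=\frac{U-P(X)}{X^r},\qquad \overline v=\frac{Q(U)}{U^d}-(1+v)^\kappa,\qquad \Sigma=\left(\frac Td,\frac Td+\frac1{2N}\right).
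\end{equation}
We have $\overline y\equiv-\kappa y$ modulo $(x,y^2)$ and $\overline v\equiv-\kappa v$ modulo $(u,v^2)$. So $x,\overline y$ and $u,\overline v$ are regular parameters in $S$ and $R$.

\begin{Theorem}\label{step}
Let $0\le t'\le n$ and let $\Sigma'\subset\Sigma$ be a nonempty open interval. There are coprime $m,q$, with $m$ arbitrarily large, $\ell\mid q$ and $s=q/m\in\Sigma'$, such that the monomial transform $S_1$ of slope $s$ with respect to $x,\overline y$ has the following properties.
\begin{enumerate}
\item[1)] $S_1$ dominates a transform $R_1$ of $R$ such that $R_1\rightarrow S_1$ has type $t'$ and precision $\ell N$. The map $R\rightarrow R_1$ consists of one standard sequence if $t\in\{0,n\}$, and of two otherwise.
\item[2)] Every free transform $S'$ with $S\subset S'\subsetneq S_1$ has type $t$.
\item[3)] If $t<n$, some element of $K$ is $x^\ell$ times a unit of $S_1$.
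\end{enumerate}
\end{Theorem}

\begin{proof}
Let $p'$ be a prime not dividing $p\ell$. We take
$$
\begin{array}{lll}
m=(p')^\mu,& q\in\ell p^{t'}(1+pp'\ZZ)&\mbox{if }t=n,\\
m=p^{t'}(p')^\mu,& q\in\ell(1+pp'\ZZ)&\mbox{if }t<n.
\end{array}
$$
Let $\mu\rightarrow\infty$, choosing $q$ so that $s$ tends to a point of $\Sigma'$. In each case we will apply Lemma \ref{monlem} with an $\epsilon$ which stays bounded away from zero. This gives precision $\ell N$ and $\overline m>1$ for $\mu\gg0$. The rings in 2) have parameters $x$ and $y'=\overline y/x^l$, where $0\le l<s$.

Suppose that $t=n$. The lemma applies with $(a_0,b_0,d_0)=(\ell N,0,1)$ and $\epsilon=\min\{1,s\}$, and $a_1=\gcd(\ell Nm,q)=\ell p^{t'}$. Since $v=x^ly'$, 2) holds.

Suppose that $t=0$. The lemma applies with $(a_0,b_0,d_0)=(\ell,0,N)$ and $\epsilon=\min\{1,s,H-Ns\}$, and $a_1=\gcd(\ell m,Nq)=\ell p^{t'}$. We have $v=x^{lN}(\tau (y')^N+x^{H-lN}\Omega)$ with $lN<H$, which gives 2). The element $u$ gives 3).

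Now suppose that $0<t<n$. From $U=P(X)+X^r\overline y$ we obtain
$$
Q(U)=X^N-X+Q(X^r\overline y).
$$
Also $U^d=X^N(1+y^d)^{-\kappa}$ and $v\equiv y^d\pmod{x^H}$. Write $Q(Z)=Z^d+\sum c_{d'}Z^{d'}$, the sum being over the powers $d'<d$ of $p$. Multiplying $\overline v$ by $U^d/X^N$ gives
\begin{equation}\label{key}
(1+y^d)^{-\kappa}\,\overline v=\overline y^d+\sum c_{d'}x^{\ell\kappa r(d-d')}\overline y^{d'}-x^T+x^H\Omega,\qquad\Omega\in S.
\end{equation}
Observe that $T/d=\ell\kappa r-\ell\kappa/d$.

Since $p\nmid T$, $d>1$ and $s-T/d<1/d$, there is no integer in $[T/d,s]$. So $l<s$ implies $l<T/d<\ell\kappa r$. After substituting $\overline y=x^ly'$, every term on the right of (\ref{key}) other than $\overline y^d$ is divisible by $x^{ld+1}$. This proves 2).

We have $s>T/d>1$, so $y=O(1)$. The element $\eta=\overline y^d/x^T$ is a unit times $x_1^{\epsilon m}$, where $\epsilon=ds-T$ satisfies $0<r\epsilon<1/2$. The terms of the sum in (\ref{key}) are $O(T+1/2)$, because
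$$
\ell\kappa r(d-d')+d's>T+\frac{(d-d')\ell\kappa}{d}\ge T+\frac12.
$$
Hence
$$
u=x^{\ell r}(1+O(1)),\qquad -\overline v=x^T(1-\eta+O(1/2)).
$$
The integers $r>1$ and $T/\ell$ are coprime. Let $R\rightarrow R^*$ be the standard sequence of slope $(T/\ell)/r$ with respect to $u,-\overline v$. Since $r\ge2$ is a power of $p$, its parameters satisfy
$$
u^*=x^\ell(1+O(\epsilon))
$$
and
$$
v^*=\frac{(-\overline v)^r}{u^{T/\ell}}-1=-\eta^r+O(1)=-x^{-rT}\overline y^N(1+O(1/2)).
$$
Thus $S_1$ dominates $R^*$, and $u^*$ gives 3). Apply Lemma \ref{monlem} to $R^*$ with $(a_0,b_0,d_0)=(\ell,-rT,N)$. As $\ell\mid T$, we have
$$
a_1=\gcd(\ell m,Nq-rTm)=\gcd(\ell m,Nq)=\ell p^{t'},
$$
which proves 1).
\end{proof}

\section{Switching of types in an arbitrary extension}

\begin{Theorem}\label{main}
Let $K\rightarrow L$ be a finite separable extension of two dimensional algebraic function fields over an algebraically closed field of characteristic $p>0$. Suppose that $\ell p^n$, with $p\nmid\ell$ and $n\ge1$, is the local degree of some valuation of $L$. Let $\Phi:\NN\rightarrow\{0,\ldots,n\}$ be any function which is not eventually equal to $n$. Then $L$ has a valuation $\omega$ with switching function $\Phi$ such that $e(\omega/\nu)=\ell$ and $\delta(\omega/\nu)=p^n$.
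\end{Theorem}

\begin{proof}
Proposition \ref{arc} and Lemma \ref{first} provide a form of type $n$ with $b=0$. Theorem \ref{step} takes it to a form $R_0\rightarrow S_0$ of type $\Phi(0)$ and precision $\ell N$. This precision allows the choice $\kappa=1$, so the theorem can be applied again, and indefinitely. We obtain a diagram (\ref{ladder}) and a valuation $\omega$ with switching function $\Phi$.

We have $\nu K=\bigcup\ZZ\nu(u_i)\subset\ell\,\omega L$. By 3) of Theorem \ref{step}, $\ell\omega(x_i)\in\nu K$ for infinitely many $i$, so $\nu K=\ell\,\omega L$. All the integers $m$ in the construction are prime to $\ell$, so $e(\omega/\nu)=\ell$. Now (\ref{stable}) gives $\delta(\omega/\nu)=p^n$.
\end{proof}

The hypothesis on $\Phi$ cannot be weakened. For degree $p$, the following remark is contained in \cite[Proposition 5.3]{C2}.

\begin{Remark}
If the switching function of $\omega$ is eventually equal to $n$, then $\delta(\omega/\nu)=1$.
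\end{Remark}

\begin{proof}
Put $a=\ell N$ and let $i\gg0$. Choose the parameters of $R_i$ with $\nu(v)\notin\ZZ\nu(u)$. After scaling $v$, $\omega$ dominates a monomial transform $S'$ of $S_i$ with respect to $x,v$, of some slope $q/m$. As $S'$ has type $n$, Lemma \ref{monlem} gives $\gcd(am,q)=a$, so $a\mid q$. The choice of $v$ then forces $m>1$. Thus $S'=S_{i+1}$, and $m$ is prime to $a$. It follows that $\nu K=a\,\omega L$ has index $a$ in $\omega L$, and (\ref{stable}) gives $\delta(\omega/\nu)=1$.
\end{proof}

We next determine when both rows of (\ref{ladder}) can consist of standard sequences.

\begin{Theorem}\label{rigid}
Let $K\rightarrow L$ be as in Theorem \ref{main}, and let $\Phi:\NN\rightarrow\{0,\ldots,n\}$. The following are equivalent.
\begin{enumerate}
\item[1)] Some valuation of $L$ has switching function $\Phi$, with a diagram (\ref{ladder}) in which every $R_i\rightarrow R_{i+1}$ is a standard sequence.
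\item[2)] $\min\{\Phi(i),n-\Phi(i)\}$ is a nondecreasing function of $i$.
\end{enumerate}
A valuation as in 1) has nontrivial defect unless $\Phi$ is eventually $n$.
\end{Theorem}

\begin{proof}
Condition 2) says that $t'=\Phi(i+1)$ always lies weakly between $t=\Phi(i)$ and $n-t$. We write $R\rightarrow S$ and $R_1\rightarrow S_1$ for two consecutive forms, and $(a,d)$, $(a_1,d_1)$ for their exponents.

Assume 1). Let the two standard sequences have slopes $q/m$ with respect to $x,y$ and $\overline q/\overline m$ with respect to $u,v$. The $x_1$-adic order on $S$ is the weighted order for the weights $m,q$. The orders of $u$ and $v$ are $am=a_1\overline m$ and $a_1\overline q$. Let $F(x,y)$ be the weighted initial form of $v$. Modulo $x_1$, the element $v_1=v^{\overline m}/u^{\overline q}-1$ is a polynomial in $w=y^m/x^q$ of degree
$$
\frac{\overline m}{m}\deg_yF=\frac{a}{a_1}\deg_yF.
$$
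It vanishes to order exactly $d_1$ at $w=1$, and $a_1d_1=ad$. Hence $\deg_yF\ge d$. Since $y^d$ occurs in the expansion of $v$, the order of $v$ is exactly $dq$. Therefore $a_1=\gcd(am,dq)$, and
\begin{equation}\label{tt}
t'=\min\{t+{\rm ord}_p(m),\ n-t+{\rm ord}_p(q)\}.
\end{equation}
One of $m,q$ is prime to $p$, so $t'$ lies between $t$ and $n-t$.

Assume 2). Given a form of type $t$ with $b=0$, take a slope $s=q/m<1/d$. Lemma \ref{monlem} applies with $(a_0,b_0,d_0)=(a,0,d)$ and $\epsilon=\min\{s,1-ds\}$. As in the proof of Theorem \ref{step}, we can choose $m$ large, $\ell\mid q$, and the powers of $p$ in $m$ and $q$ so that (\ref{tt}) is any given integer between $t$ and $n-t$. Then $a_1=\ell p^{t'}$ and $\overline m>1$. Since $s<1$, no free transform lies strictly between $S$ and $S_1$. Starting from a form of type $n$, one such step reaches type $\Phi(0)$, and repeating it gives 1).

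Finally, $[\omega L:\nu K]\le\liminf\ell p^{\Phi(i)}$, so the last assertion follows from (\ref{stable}).
\end{proof}

In a strongly monomial form $u=\gamma x^a$, $v=y$, a regular parameter of the lower ring is a regular parameter of the upper ring. Thus the failure of strong local monomialization, found for particular extensions in \cite[Theorem 7.38]{CP} and \cite{C3}, is a general phenomenon.

\begin{Corollary}\label{strong}
Suppose that some valuation of $L$ has local degree divisible by $p^2$. Then there is a valuation $\omega$, dominating a form $R_0\rightarrow S_0$, such that $m_{R'}\subset m_{S'}^2$ for all transforms $R'$ of $R_0$ and $S'$ of $S_0$ along $\omega$ with $S'$ dominating $R'$.
\end{Corollary}

\begin{proof}
Use the construction just given, with $\Phi\equiv1$, so that $p$ divides $a$ and $d$. Taking each $m$ large, we may assume that $v\equiv y^d\pmod{x^{d+1}}$ in every $R_i\rightarrow S_i$. Suppose that $S_i\subset S'\subsetneq S_{i+1}$. Then $R'\subset S_{i+1}\cap K=R_{i+1}$. If $R'\subset R_i$, the claim holds because $u,v\in m_{S_i}^2$.

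Otherwise $S'\ne S_i$, so $x/y\in m_{S'}$, and $u,v$ are units times $x^a,y^d$ in $S'$. Hence every nontrivial Laurent monomial in $u,v$ is a unit times the $p$-th power of a nontrivial Laurent monomial in the parameters of $S'$. In particular $v^{\overline m}/u^{\overline q}$ is not a unit of $S'$, so $R'\ne R_{i+1}$. Thus $m_{R'}$ is generated by Laurent monomials in $u,v$. These lie in $m_{S'}$, and therefore in $m_{S'}^p$.
\end{proof}

\section{Calculation of ramification and distance}\label{SecGal}

In this section $\ell=1$, and $L/K$ is Galois with group $G$ of order $N$. Let $R\rightarrow S$ be a form of some type $t$, with $b=0$, such that $S$ is stable under $G$. Then $R=S^G$ and $S$ is finite over $R$. For $\sigma\ne1$, let $I_\sigma(S)$ be the $S$-module generated by $\sigma x/x-1$ and all $\sigma f-f$ with $f\in S$. It does not change if $x$ is multiplied by a unit, and it is generated by $\sigma x/x-1$ and $\sigma y-y$. We say that $R\rightarrow S$ is {\it adapted}, with numbers $h_\sigma$, if
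$$
I_\sigma(S)=x^{h_\sigma}S\mbox{ with }h_\sigma\ge1\mbox{ for all }\sigma\ne1.
$$
We will use two observations.
\begin{enumerate}
\item[(i)] If $R\rightarrow S$ is adapted and $u=x^a(1+y)$, then $\sigma x/x-1$ generates $I_\sigma(S)$. This holds because $\sigma(1+y)/(1+y)=(x/\sigma x)^a$.
\item[(ii)] Let $S_1$ be the transform (\ref{mon}), and let $z_1,z_2$ be a basis of the group of Laurent monomials in $x,y$. If all $\sigma z_i/z_i-1$ lie in $x_1S_1$, then the same holds for every basis, and the ideal $(\sigma z_1/z_1-1,\sigma z_2/z_2-1)$ does not depend on the basis. Taking the basis $x_1,w$, we see that $S_1$ is stable under $G$ and that this ideal is $I_\sigma(S_1)$.
\end{enumerate}
For an adapted form dominated by $\omega$, the infimum of $\omega(\sigma f-f)$ over $f\in S$ lies between $h_\sigma\omega(x)$ and $(h_\sigma+1)\omega(x)$. So if infinitely many of the forms in (\ref{ladder}) are adapted, with numbers $h_{\sigma,i}$, then along these indices
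\begin{equation}\label{limit}
j_\omega(\sigma)=\lim h_{\sigma,i}\,\omega(x_i).
\end{equation}

\begin{Lemma}\label{drop}
An adapted form of type $t$ has precision $H=\min h_\sigma$. For suitable parameters, the form $R_1\rightarrow S_1$ given by Theorem \ref{step} is adapted with numbers $m(h_\sigma-\beta)$, where $\beta$ does not depend on $\sigma$. We have $\beta=0$ if $t=n$, $\beta=s$ if $t=0$, and $\kappa/2<\beta<\kappa$ if $0<t<n$.
\end{Lemma}

\begin{proof}
If $t=n$, take $y=\overline y=v$. It is invariant, and (ii) gives $\beta=0$.

If $t=0$, take $x=u$, and replace $v$ with $\prod_{\sigma\in G}\sigma y$. If $0<t<n$, the forms to which we apply the lemma have parameters with $u=x^r(1+y)$, and we include this in the meaning of adapted for these types. We then replace $v$ with $u^d/\prod_{\sigma\in G}\sigma x-1$. In both cases the new $v$ lies in $R$ and is congruent to $y^d$ modulo $x^H$. So $(u,v)S$ has colength $N$, as does $m_RS$, and $u,v$ are parameters of $R$ by faithful flatness. This proves the assertion on precision. The new form has the required parameters by 1) of Theorem \ref{step}.

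If $t=0$, then $x$ is invariant and $\sigma y/y-1$ is a unit times $x^{h_\sigma}/y$. Since $s<H$, (ii) applies and gives $\beta=s$.

If $0<t<n$, use the basis $x,W$ of the monomials in $x,\overline y$, where
$$
W=X^r\overline y=U-P(X).
$$
By (i), and since $p\nmid\kappa$, $\sigma X-X$ is a unit of $S$ times $x^{h_\sigma-\kappa}$. Here $h_\sigma>T\ge\kappa$. As $U$ is invariant and $P$ is additive and separable, $\sigma W-W=-P(\sigma X-X)$ is also a unit times $x^{h_\sigma-\kappa}$. Thus $\sigma W/W-1$ is a unit times $x_1^{m(h_\sigma-\beta)}$, where $\beta=s-\kappa(r-1)$. By (\ref{coord}),
$$
\frac\kappa2\le\kappa-\frac\kappa d<\beta<\kappa-\frac\kappa d+\frac1{2N}<\kappa.
$$
In particular $0<\beta<h_\sigma$, and (ii) completes the proof.
\end{proof}

\begin{Proposition}\label{shift}
Let $R\rightarrow S$ be adapted of type $0$ or $n$, with numbers $h_\sigma$. Let $\rho$ be a real number with $0<\rho\le\min h_\sigma$, and let $\Phi:\NN\rightarrow\{0,\ldots,n\}$ be not eventually $n$. Then there is a valuation $\omega$ dominating $S$, with $\omega(x)=1$, defect $N$ and switching function $\Phi$, such that
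$$
j_\omega(\sigma)=h_\sigma-\rho\quad\mbox{for all }\sigma\ne1.
$$
If $R\rightarrow S$ has type $\Phi(0)$, it can be taken as $R_0\rightarrow S_0$.
\end{Proposition}

\begin{proof}
After inserting a term at the start of $\Phi$, we may assume that the type is $\Phi(0)$. We repeat the construction of Theorem \ref{main}, using Lemma \ref{drop}. Let $m_i,\beta_i$ be the numbers belonging to $S_i\rightarrow S_{i+1}$, and put $\rho_0=\rho$, $\rho_{i+1}=m_i(\rho_i-\beta_i)$. Then
\begin{equation}\label{inv}
(h_{\sigma,i}-\rho_i)\,\omega(x_i)=h_\sigma-\rho\ge0,
\end{equation}
where $\omega(x_i)=1/(m_0\cdots m_{i-1})$. In particular $\rho_i\le\min_\sigma h_{\sigma,i}$. We arrange inductively that $\rho_i\ge4N$ for $i\ge1$, and that
\begin{equation}\label{frac}
\frac{\rho_i}{4N}<\beta_i<\frac{\rho_i}N\quad\mbox{whenever }\Phi(i)<n.
\end{equation}
If $\Phi(i)=0$, take $\Sigma'=(\rho_i/(2N),\rho_i/N)$. If $0<\Phi(i)<n$, then $i\ge1$, so the interval $[\rho_i/(2N),\rho_i/N]$ contains two consecutive integers. Let $\kappa$ be one of them which is prime to $p$. Then $T<\rho_i$, so this choice is allowed, and (\ref{frac}) holds. In all cases $\beta_i<\rho_i/2$, so a large $m_i$ gives $\rho_{i+1}\ge4N$.

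Since (\ref{frac}) applies infinitely often, $\rho_i\omega(x_i)\rightarrow0$. The proposition follows from (\ref{limit}) and (\ref{inv}).
\end{proof}

A faithful action of $G$ on $k[[\pi]]$ by $k$-automorphisms has the lower ramification numbers $\iota(\sigma)={\rm ord}(\sigma\pi/\pi-1)\ge1$. Every finite $p$-group has such an action, since the maximal pro-$p$ Galois group of a Laurent series field over $k$ is free of infinite rank.

\begin{Theorem}\label{ram}
Let $G$ be a group of order $p^n$ and let $j:G\setminus\{1\}\rightarrow\RR_{\ge0}$. Say that $(j,\Phi)$ occurs over $K$ if some Galois extension of $K$ with group $G$ has a valuation with defect $p^n$, ramification function $j$ and switching function $\Phi$. The following are equivalent.
\begin{enumerate}
\item[1)] $j=\lambda\iota-\rho$, where $\lambda\in\QQ_{>0}$, $\rho\in\RR_{>0}$, and $\iota$ gives the lower ramification numbers of a faithful action of $G$ on $k[[\pi]]$.
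\item[2)] $(j,\Phi)$ occurs over every two dimensional algebraic function field $K$ over $k$, for every $\Phi$ which is not eventually $n$.
\item[3)] $(j,\Phi)$ occurs over some $K$ for $\Phi\equiv0$.
\end{enumerate}
If $j$ has no zeros, they are also equivalent to
\begin{enumerate}
\item[4)] $(j,\Phi)$ occurs over some $K$ for some $\Phi$ with infinitely many zeros.
\end{enumerate}
\end{Theorem}

\begin{proof}
Assume 1). Let $u,v$ be parameters in a ring of $K$. Embed $K$ in $k((u))$ by sending $v$ to a transcendental series without constant term. Identify $k((\pi))^G$ with $k((u))$. By the theorem of Harbater and Katz--Gabber (\cite{Ha}, \cite{Ka}), there is a Galois extension $E/k(u)$ with group $G$ such that $E\otimes_{k(u)}k((u))\cong k((\pi))$ equivariantly. Then $L=E\otimes_{k(u)}K$ is a subfield of $k((\pi))$, Galois over $K$ with group $G$, and its $\pi$-adic valuation is totally ramified. Lemma \ref{first} gives an adapted form of type $n$ with $h_\sigma=\iota(\sigma)$. Apply Proposition \ref{shift} with $\rho/\lambda$ in place of $\rho$, and multiply the valuation by $\lambda$. This proves 2), which clearly implies 3) and 4).

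Now let $\omega$ be as in 3) or 4), and consider an index with $\Phi(i)=0$. By Zariski's main theorem, $S_i$ is the localization at the center of $\omega$ of the integral closure of $R_i$. Since $G$ fixes $\omega$, $S_i$ is stable under $G$. We may take $x=u$, and then $S_i=R_i[y]$ by Nakayama's lemma. So $J(S_i/R_i)$ is generated by $\prod_{\sigma\ne1}(\sigma y-y)$. Each factor is therefore a unit times a positive power of $x$, and the form is adapted. We claim that for some such $i$ and some $\rho>0$,
\begin{equation}\label{claim}
j(\sigma)=h_{\sigma,i}\,\omega(x_i)-\rho\quad\mbox{for all }\sigma\ne1.
\end{equation}

In case 3), let $x=u$ and $y$ be parameters defining $S_i\rightarrow S_{i+1}$. By (ii), $I_\sigma(S_{i+1})$ is generated by $\sigma y/y-1$, so
$$
h_{\sigma,i+1}\,\omega(x_{i+1})=h_{\sigma,i}\,\omega(x_i)-\omega(y).
$$
Thus (\ref{claim}) follows from (\ref{limit}).

In case 4), let $i<i'$ be zeros of $\Phi$, with $S_i=R_i[y]$ and $S_{i'}=R_{i'}[y']$. Put $c_\sigma=\sigma y-y$ and $c'_\sigma=\sigma y'-y'$, so that $\omega(c_\sigma)\ge\omega(c'_\sigma)\ge j(\sigma)$. Let $\Delta$ be the determinant of the inclusion of free $\mathcal O_\nu$-modules $\mathcal O_\nu[y]\subset\mathcal O_\nu[y']$. Comparing discriminants, we have
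$$
\omega(\Delta)=\frac N2\sum_{\sigma\ne1}\left(\omega(c_\sigma)-\omega(c'_\sigma)\right).
$$
By (\ref{limit}) we can fix $i$ so that $\omega(\Delta)<\min j$ for all $i'$. We have $\Delta y'=F(y)$ with $F\in\mathcal O_\nu[Z]$, so
$$
\Delta c'_\sigma\equiv F'(y)c_\sigma\pmod{c_\sigma^2\mathcal O_\omega}.
$$
The left side has value less than $2\omega(c_\sigma)$. Hence $\omega(c_\sigma)-\omega(c'_\sigma)=\omega(\Delta/F'(y))$ does not depend on $\sigma$. Letting $i'\rightarrow\infty$ gives (\ref{claim}) with a constant $\rho$. There is $f\in K$ with $\nu(f)=\omega(y)$, and the element $y/f$ of $\mathcal O_\omega$ shows that $\rho\ge\omega(y)>0$.

It remains to deduce 1) from (\ref{claim}). For $M\ge2$, adjoin to $\hat S_i=k[[x,y]]$ a root $z$ of $z^M=x$, and let $G$ fix $z$. Then $G$ acts on $k[[z,y]]/(v-z)$. Since $v=\tau y^N+z^M\Omega$, this ring is $k[[y]]$, and $z$ has order $N$ in it. So the action is faithful, with $\iota(\sigma)=NMh_{\sigma,i}-1$. Putting $\lambda=\omega(x_i)/(NM)$, we obtain $j=\lambda\iota-(\rho-\lambda)$, and $\rho-\lambda>0$ for large $M$.
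\end{proof}

To pass to distances we need Herbrand's formula. We adapt Tate's proof of the classical case \cite[Chapter IV, Proposition 3]{Se}.

\begin{Lemma}\label{herb}
Suppose that infinitely many forms in (\ref{ladder}) are adapted of type less than $n$. Let $G'$ be a subgroup of $G$ and let $\sigma\notin G'$. Then
$$
\inf\{\omega(\sigma f-f)\mid f\in\mathcal O_\omega\cap L^{G'}\}=\sum_{\tau\in G'}j_\omega(\sigma\tau).
$$
\end{Lemma}

\begin{proof}
Let $R\rightarrow S$ be one of these forms, and put $h=\sum_{\tau\in G'}h_{\sigma\tau}$. We may assume that $u=x^a(1+y)$; in type 0 we take $x=u/(1+y)$. Thus (i) applies.

The polynomial $F(Z)=\prod_{\tau\in G'}(Z-\tau x)$ has coefficients in $S^{G'}$, and $(\sigma F-F)(x)=\prod_\tau(x-\sigma\tau x)$. So some coefficient $f$ of $F$ satisfies $\omega(\sigma f-f)\le(|G'|+h)\omega(x)$.

Conversely, let $f\in S^{G'}$. The elements $z_l=x^l/u^{\lfloor l/a\rfloor}$, for $0\le l<N$, are the products $x^{l_1}(1+y)^{-l_2}$ with $0\le l_1<a$ and $0\le l_2<d$. They span $S/m_RS$, so $f=\sum b_lz_l$ with $b_l\in R$. The polynomial $\sum b_lz_lZ^l-\sigma f\in S[Z]$ vanishes at the distinct elements $\sigma\tau x/x$ of $S$, for $\tau\in G'$. It is therefore divisible in $S[Z]$ by $\prod_\tau(Z-\sigma\tau x/x)$. Setting $Z=1$ gives $\omega(\sigma f-f)\ge h\,\omega(x)$.

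The lemma follows from these two estimates and (\ref{limit}).
\end{proof}

\begin{Corollary}\label{dist}
Let $A$ be a two dimensional regular algebraic local ring of $K$, and let $z$ be a regular parameter of $A$. Let $\alpha_1,\ldots,\alpha_n\in\RR_{\ge0}$ satisfy
\begin{equation}\label{cong}
\alpha_l-p\alpha_{l+1}\in\QQ\quad\mbox{for }1\le l<n,
\end{equation}
and let $\Phi:\NN\rightarrow\{0,\ldots,n\}$ be not eventually $n$. Then there is a tower $K=K_0\subset\cdots\subset K_n=L$, with $L/K$ Galois with group $(\ZZ/p\ZZ)^n$, and a valuation $\omega$ of $L$ dominating $A$, with $\omega(z)=1$ and switching function $\Phi$, such that each $K_l/K_{l-1}$ is a defect Artin-Schreier extension of distance $-\alpha_l$.

Conversely, (\ref{cong}) holds in every tower of defect Artin-Schreier extensions for which $L/K$ is Galois and $\Phi\equiv0$.
\end{Corollary}

\begin{proof}
Let $G=\FF_p^n$ have the basis $e_1,\ldots,e_n$, and let $G_l$ be spanned by $e_{l+1},\ldots,e_n$. Given $j_1,\ldots,j_n\ge0$, let $j(\sigma)$ be the minimum of the $j_l$ over the nonzero coordinates of $\sigma$, with $j(0)=\infty$. We choose $j_n,\ldots,j_1$ successively so that
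$$
\alpha_l=\sum_{\tau\in G_l}\min\{j_l,j(\tau)\}=\sum_{\tau\in G_l}j(e_l+\tau).
$$
This is possible because the sum is a continuous increasing bijection of $[0,\infty)$ as a function of $j_l$. We have $j_n=\alpha_n$. If $j_{l+1},\ldots,j_n$ are congruent to $\alpha_n$ modulo $\QQ$, then $\alpha_l-p^{n-l}\alpha_n$ is congruent to a positive integer multiple of $j_l-\alpha_n$. By (\ref{cong}), all $j_l$ are therefore congruent modulo $\QQ$. Choose $\rho>0$ and a positive integer $M$ such that the $h_l=M(j_l+\rho)$ are integers.

Let $R$ be a transform of $A$, with parameters $u,v$, in which $z$ is a unit times $u^M$. Choose $c_1,\ldots,c_n\in k$ linearly independent over $\FF_p$, and embed $G$ in $k[u]$ by $e_l\mapsto c_lu^{h_l}$. The ring
$$
S=R[y]\Big/\Big(\prod_{\sigma\in G}(y-\sigma)-v\Big)
$$
is regular local, with parameters $x=u$ and $y$. Its quotient field $L$ is Galois over $K$, with $G$ acting by translation of $y$. The form $R\rightarrow S$ is adapted of type 0, with numbers $M(j(\sigma)+\rho)$. Apply Proposition \ref{shift} with $M\rho$, and divide the valuation by $M$. Then $\omega(z)=1$ and $j_\omega=j$. Put $K_l=L^{G_l}$. The distances are as required by Lemma \ref{herb} and (\ref{KP}).

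For the converse, the proof of Theorem \ref{ram} shows that all the forms $R_i\rightarrow S_i$ are adapted, and that all values of $j_\omega$ are congruent to one number $-\rho$ modulo $\QQ$. By Lemma \ref{herb}, $\alpha_l\equiv-p^{n-l}\rho$, which gives (\ref{cong}).
\end{proof}

For $n=1$ both rows of (\ref{ladder}) consist of standard sequences, by Theorem \ref{step}. We can also have $R_0=A$. If $\Phi(0)=0$, take $M=1$ above. If $\Phi(0)=1$, apply Proposition \ref{shift} to the normalization of $A$ in the extension $\Theta^p-\Theta=z^{-h}$, where $p\nmid h$ and $h>p\alpha_1$, with $\rho=h-p\alpha_1$, and divide the valuation by $p$. This recovers \cite[Theorem 5.4]{C2}.

The extension need not be constructed for the purpose. By Proposition \ref{arc}, Lemma \ref{first} and Proposition \ref{shift}, an Artin-Schreier extension in which at least one valuation does not split has, for every $\Phi$ which is not eventually 1, both a valuation with dependent defect and a valuation with independent defect whose switching function is $\Phi$.

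\begin{thebibliography}{99}
\bibitem{Ab} S. Abhyankar, On the valuations centered in a local domain, Amer. J. Math. 78 (1956), 321--348.
\bibitem{C0} S.D. Cutkosky, Local monomialization and factorization of morphisms, Ast\'erisque 260, 1999.
\bibitem{C1} S.D. Cutkosky, Ramification of valuations and local rings in positive characteristic, Comm. Algebra 44 (2016), 2828--2866.
\bibitem{C2} S.D. Cutkosky, Erratic birational behavior of mappings in positive characteristic, arXiv:2111.12818.
\bibitem{C3} S.D. Cutkosky, A counterexample to strong local monomialization in a tower of two independent defect Artin-Schreier extensions, arXiv:2302.07710.
\bibitem{CP} S.D. Cutkosky and O. Piltant, Ramification of valuations, Advances in Math. 183 (2004), 1--79.
\bibitem{EKS} H. Esnault, L. Kindler and V. Srinivas, A note on fierce ramification, arXiv:1812.03404.
\bibitem{Ha} D. Harbater, Moduli of $p$-covers of curves, Comm. Algebra 8 (1980), 1095--1122.
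\bibitem{Ka} N. Katz, Local-to-global extensions of representations of fundamental groups, Ann. Inst. Fourier 36 (1986), 69--106.
\bibitem{Ku} F.-V. Kuhlmann, A classification of Artin-Schreier defect extensions and characterizations of defectless fields, Illinois J. Math. 54 (2010), 397--448.
\bibitem{Se} J.-P. Serre, Local Fields, Graduate Texts in Mathematics 67, Springer, 1979.
\bibitem{Zh} I. Zhukov, Ramification of surfaces: sufficient jet order for wild jumps, arXiv:math/0201071.
\end{thebibliography}

\end{document}
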